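\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}

\title[Density of polynomials for heat kernel measures]
{Density of polynomials for elliptic and subelliptic heat kernel measures
on complex reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a complex reductive Lie group, and let $\nu_t$ be the heat kernel
measure of a left invariant Hermitian sub-Laplacian. We study whether
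polynomials are dense among the holomorphic functions that are square integrable
with respect to $\nu_t$. We show that density can fail. On a product of copies of
$SL_{15}(\C)$ we construct a subelliptic heat kernel for which polynomials are
not dense at $t=\pi$, and whose Bergman kernel jumps at that time. We then prove
that the failure is a purely subelliptic phenomenon: for every elliptic operator
on every reductive group, polynomials are dense at every time. The first result
refutes an expectation of Gordina and Melcher, and the second settles the
reductive case of a problem of Hall.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Gordina and Melcher \cite{GM13} identified the $L^2$-closure of the holomorphic
cylinder polynomials on an infinite-dimensional Heisenberg-like group, for a
subelliptic heat kernel measure, with a noncommutative Fock space. In
\cite[Remark 4.2]{GM13} they ask whether this closure misses any holomorphic
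cylinder functions. They expect polynomials to be dense among the square
integrable holomorphic functions whenever the notion of a polynomial makes sense.
For elliptic heat kernels on finite-dimensional linear groups, the same question
is posed as a problem in Hall's survey \cite{Hall01}. Here we take up the question
on complex reductive groups, and find that the answer depends on ellipticity.

\subsection{Background}

For Gaussian measure on $\C$ the monomials are orthogonal, so the Taylor series of
a square integrable entire function converges in $L^2$. On a simply connected
complex Lie group, the $L^2$ norm of a holomorphic function can still be read off
from its derivatives at the identity. The resulting Taylor map is unitary onto a
Hilbert space $J_t^0$ of functionals on the universal enveloping algebra. This is
due to Driver and Gross \cite{DG97} for elliptic heat kernels, and to Driver,
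Gross, and Saloff-Coste \cite{DGSC09-2} for subelliptic ones. However, truncating
an element of $J_t^0$ destroys the commutation relations, so these theorems do not
provide polynomial approximations. Such approximations are essential in infinite
dimensions, where they are the reason that the restriction maps of
\cite{DG10,GM13} are onto.

The density theorems known to us all use a symmetry of the operator. On a graded
nilpotent group with a compatible inner product there is a circle of isometric
dilations, and one can apply Fej\'er's kernel; see
\cite{DGSC09-1,Cecil08,DG10,GM13,EGS18}. On the complexification of a compact
group $K$ with an $\mathrm{Ad}(K)$-invariant inner product, the heat kernel is
comparable to its average over $K$, and one can apply the Peter--Weyl theorem; see
\cite{Hall94,DH99,DHK20}. Without such invariance there is no reason for a
translate of the heat kernel by an element of $K$ to be comparable to the heat
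kernel. To our knowledge, no example was known in which density fails.

\subsection{Statement of Results}

\subsubsection{Heat kernel measures and polynomials}
Throughout, $G$ is the complexification of a compact connected Lie group $K$, and
$\mathfrak g=\mathfrak k+i\mathfrak k$ is its Lie algebra. A \emph{polynomial} on
$G$ is a linear combination of matrix coefficients of finite-dimensional
holomorphic representations, and $\PP$ denotes the space of polynomials. If $G$ is
a product of special linear groups, these are the ordinary polynomials in the
matrix entries.

Let $V_1,\dots,V_d\in\mathfrak g$ be linearly independent and generate
$\mathfrak g$ as a complex Lie algebra. Write $\tilde V$ for the left invariant
vector field determined by $V$, and put
\begin{equation}\label{e.L}
L=\sum_{j=1}^d\Big(\tilde V_j^{\,2}+\widetilde{iV_j}^{\,2}\Big).
\end{equation}
This operator is subelliptic, and it is elliptic exactly when the $V_j$ form a
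basis of $\mathfrak g$. Let $\nu_t$ be the heat kernel measure of $\frac14L$ at
time $t$. Let $\HH_t^2$ be the Hilbert space of all holomorphic functions in
$L^2(\nu_t)$, with norm $\|\cdot\|_t$. It contains $\PP$. Its Bergman kernel on
the diagonal is
\[
\mathcal K_t(x)=\sup\{|f(x)|^2: f\in\HH_t^2,\ \|f\|_t\le1\}.
\]

\subsubsection{The subelliptic counterexample}

\begin{thm}\label{t.1}
Let $m\ge1$, $n\ge\max(15,2m+8)$, and $G=SL_n(\C)^{317}$. There is an operator
\eqref{e.L} on $G$ with the following properties.
\begin{enumerate}
\item The closure of $\bigcup_{s>\pi}\HH_s^2$ in $\HH_\pi^2$ has codimension at
least $m$. In particular, $\PP$ is not dense in $\HH_\pi^2$.
\item For all $x$ in a dense open subset of $G$,
$\ \lim_{s\downarrow\pi}\mathcal K_s(x)<\mathcal K_\pi(x)$.
\end{enumerate}
\end{thm}

The group is simply connected, so an equivalent form of (1) is that
$\bigcup_{s>\pi}J_s^0$ is not dense in $J_\pi^0$. The operator, the functions that
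cannot be approximated, and the functionals that detect them are all explicit. We
have not tried to make the group small.

The idea is to hide a lattice of coherent states inside $G$. One horizontal vector
$X$ has its eigenvalues in $\Z[i]$, so polynomials restrict on the curve
$z\mapsto e^{zX}$ to combinations of $e^{kz}$ with $k\in\Z[i]$. At $t=\pi$ these
exponentials form the von Neumann lattice, which has critical density
\cite{BBGK71,Perelomov71} and admits nontrivial expansions of zero
\cite{Janssen81}. The remaining horizontal vectors produce diagonal matrices only
through long brackets. We use this to extend each $e^{kz}$ to a polynomial on $G$
with almost no increase in norm. An expansion of zero on the curve then lifts to a
nonzero element of $\HH_\pi^2$.

\subsubsection{The elliptic density theorem}
Fix an $\mathrm{Ad}(K)$-invariant inner product on $\mathfrak k$. A holomorphic
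function on $G$ has a Peter--Weyl series $f=\sum_{\gamma\in\hat K}f_\gamma$, whose
terms are polynomials. Let $c_\gamma\ge0$ be the Casimir eigenvalue of $\gamma$.

\begin{thm}\label{t.2}
Let $G$ be any connected complex reductive group, and let $V_1,\dots,V_d$ be any
basis of $\mathfrak g$. Then $\PP$ is dense in $\HH_t^2$ for every $t>0$. More
precisely, for $f\in\HH_t^2$ and small $\varepsilon>0$ the series
$\sum_\gamma e^{-\varepsilon c_\gamma}f_\gamma$ converges in $\HH_t^2$, and its
sum tends to $f$ in $\HH_t^2$ as $\varepsilon\downarrow0$.
\end{thm}

The proof perturbs $L$ by a multiple of the real Casimir operator of $G$. For
$\mathrm{Ad}(K)$-invariant inner products this deformation appears in work of
Driver, Hall, and Kemp \cite{DH99,DHK20}. The new ingredient is a pointwise
monotonicity estimate for the deformed heat kernel. We obtain it from a coarse
comparison at large distances together with a semiconvexity inequality in the
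deformation parameter.

\subsubsection{Infinite-dimensional groups}
Together the two theorems show that the question in \cite[Remark 4.2]{GM13} has
different answers on different infinite-dimensional groups. The terms in the next
statement are defined in Section \ref{s.inf}.

\begin{cor}\label{c.3}
\begin{enumerate}
\item Consider the based path or loop group over a connected complex reductive
group, with the heat kernel measure of any Hermitian inner product at any time.
Every square integrable holomorphic cylinder function is an $L^2$-limit of
cylinder polynomials.
\item On the product of the group in Theorem \ref{t.1} with any Heisenberg-like
group of \cite{GM13}, the corresponding statement is false at $t=\pi$.
\end{enumerate}
\end{cor}

Section \ref{s.prelim} collects what we need about the Taylor map and the
Weierstrass sigma function. Theorem \ref{t.1} is proved in Section \ref{s.counter}
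and Theorem \ref{t.2} in Section \ref{s.elliptic}; these two sections are
independent of each other. Section \ref{s.inf} contains the proof of Corollary
\ref{c.3}.

\subsection{Discussion of open questions}

Hall's problem concerns elliptic operators on all complex linear groups. We do not
settle it for nonreductive groups, since our proof depends on the Casimir
operator. In particular, nilpotent groups without dilations are not covered. Nor
do we know whether the behavior in Theorem \ref{t.1} can occur on a solvable group
or on a simple group.

By Lemma \ref{l.jump}, the failure in Theorem \ref{t.1}(1) forces monotone
functions of $t$ to jump. For a given operator it can therefore occur at only
countably many times, which explains why the construction relies on an exact
arithmetic coincidence. Any finite set of times can be made exceptional (Remark
\ref{r.times}). It would be interesting to know whether a finite-dimensional group
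can have infinitely many.

\section{Preliminaries}\label{s.prelim}

\subsection{The Taylor map}

Let $d_h$ be the left invariant horizontal distance for which the vectors
$V_j,iV_j$ are orthonormal. It is finite and continuous by Chow's theorem. The
following result is contained in \cite[Theorem 6.1 and Corollary 5.15]{DGSC09-2}.

\begin{thm}\label{t.DGSC}
Suppose that $G$ is simply connected. A holomorphic function $f$ belongs to
$\HH_t^2$ if and only if the series below converges, and then
\begin{equation}\label{e.taylor}
\|f\|_t^2=\sum_{l=0}^\infty\frac{t^l}{l!}\sum_{j_1,\dots,j_l=1}^d
\big|\tilde V_{j_1}\cdots\tilde V_{j_l}f(e)\big|^2 .
\end{equation}
Moreover, for all $g\in G$,
\begin{equation}\label{e.point}
|f(g)|\le\|f\|_t\,e^{d_h(e,g)^2/2t}.
\end{equation}
\end{thm}

In particular $\|f\|_t\le\|f\|_s$ for $t<s$, so $\mathcal K_t(x)$ is nonincreasing
in $t$.

\begin{lem}\label{l.jump}
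Suppose that $G$ is simply connected and that $\bigcup_{s>t}\HH_s^2$ is not dense
in $\HH_t^2$. Then $\lim_{s\downarrow t}\mathcal K_s(x)<\mathcal K_t(x)$ on a
dense open set.
\end{lem}

\begin{proof}
Let $u\in\HH_t^2$ be a unit vector orthogonal to $\bigcup_{s>t}\HH_s^2$. If $s>t$
and $\|f\|_s\le1$, then $f\perp u$ and $\|f\|_t\le1$. Bessel's inequality, applied
to evaluation at $x$, gives $|f(x)|^2+|u(x)|^2\le\mathcal K_t(x)$. Hence
$\mathcal K_s(x)\le\mathcal K_t(x)-|u(x)|^2$, and $\{u\ne0\}$ is open and dense.
\end{proof}

\subsection{The sigma function of the square lattice}

Let $\Lambda=\Z[i]$, and let $\sigma$ be its Weierstrass sigma function. Recall
that $\sigma$ is entire, that its zeros are simple and lie exactly at the points
of $\Lambda$, that $\sigma'(0)=1$, and that
\[
\sigma(\lambda+k)=\pm\, e^{\pi\bar k(\lambda+k/2)}\sigma(\lambda),\qquad k\in\Lambda;
\]
see for example \cite{Perelomov71}. Consequently
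\begin{equation}\label{e.sigma}
|\sigma(\lambda)|e^{-\pi|\lambda|^2/2}\text{ is $\Lambda$-periodic},
\qquad |\sigma'(k)|=e^{\pi|k|^2/2}\quad(k\in\Lambda).
\end{equation}
The next identities are classical; compare \cite{Perelomov71,Janssen81}.

\begin{lem}\label{l.null}
For all integers $j\ge0$ and all $z\in\C$,
$\ \sum_{k\in\Lambda}k^je^{kz}/\sigma'(k)=0$.
\end{lem}

\begin{proof}
Integrate $\lambda^je^{\lambda z}/\sigma(\lambda)$ around the square
$\max(|\operatorname{Re}\lambda|,|\operatorname{Im}\lambda|)=l+\frac12$, where
$l\in\mathbb N$. By \eqref{e.sigma}, $|\sigma(\lambda)|\ge ce^{\pi|\lambda|^2/2}$
on these squares. The integrals therefore tend to $0$ as $l\to\infty$, and the
residue theorem gives the result.
\end{proof}

Let $\mathcal F_t$ be the classical Fock space of entire functions with
\[
\|\phi\|_{\mathcal F_t}^2=\sum_{l=0}^\infty\frac{t^l}{l!}|\phi^{(l)}(0)|^2<\infty .
\]
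Note that $\|e^{kz}\|_{\mathcal F_t}=e^{t|k|^2/2}$.

\begin{lem}\label{l.ell}
For $j\ge1$, let $Q_j(\lambda)=\lambda(\lambda-1)\cdots(\lambda-j)$, and let
$\Phi_j$ be the entire function $\sigma/Q_j$. There is a bounded linear functional
$\ell_j$ on $\mathcal F_\pi$ such that $\ell_j(e^{kz})=\Phi_j(k)$ for all $k\in\C$.
\end{lem}

\begin{proof}
Write $\Phi_j(\lambda)=\sum_la_l\lambda^l$. By \eqref{e.sigma}, and since
$\deg Q_j\ge2$,
\[
\sum_l\frac{l!}{\pi^l}|a_l|^2=\int_\C|\Phi_j(\lambda)|^2e^{-\pi|\lambda|^2}\,dA(\lambda)
\le C\int_\C\frac{dA(\lambda)}{(1+|\lambda|)^4}<\infty .
\]
Take $\ell_j(\phi)=\sum_la_l\phi^{(l)}(0)$ and apply the Cauchy--Schwarz
inequality.
\end{proof}

\section{The subelliptic counterexample}\label{s.counter}

\subsection{The group and the horizontal vectors}

\begin{notation}\label{n.group}
Fix $n\ge15$. Let $S=\{\chi\in\Lambda:|\chi|\le10\}$, which has $317$ elements,
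and let $G=\prod_{\chi\in S}SL_n(\C)$. We write $g=(g_\chi)_{\chi\in S}$. For each
$\chi\in S$ choose numbers $\omega_{\chi,1},\dots,\omega_{\chi,n}$ with
\[
\omega_{\chi,1}=\chi,\qquad
\omega_{\chi,j}\in\{0,\pm1,\pm i\}\ \text{ for }j\ge2,\qquad
\sum_{j=1}^n\omega_{\chi,j}=0 .
\]
This is possible because
$|\operatorname{Re}\chi|+|\operatorname{Im}\chi|\le14\le n-1$. Let
$E^\chi_{l,j}$ be the matrix units in the factor $\chi$, with indices read modulo
$n$, and define
\[
X=\sum_{\chi\in S}\sum_{j=1}^n\omega_{\chi,j}E^\chi_{j,j},\qquad
Y_{\chi,j}=\frac1{\sqrt{2n}}\,E^\chi_{j+1,j}\quad(\chi\in S,\ 1\le j\le n).
\]
The vectors $V_1,\dots,V_d$ in \eqref{e.L} are $X$ and all the $Y_{\chi,j}$.
\end{notation}

Since $[E_{l+1,l},E_{l,j}]=E_{l+1,j}$ whenever $l+1\ne j$, the $Y_{\chi,j}$
generate all off-diagonal matrix units, and hence all of $\mathfrak g$. Thus
Theorem \ref{t.DGSC} applies.

\begin{notation}
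For $f$ holomorphic on $G$, let $f^\flat(z)=f(e^{zX})$. Let $[f]_t^2$ be the part
of the series \eqref{e.taylor} coming from words that contain at least one
$Y_{\chi,j}$.
\end{notation}

The other words are the powers of $X$, and $\tilde X^lf(e)=(f^\flat)^{(l)}(0)$.
Hence
\begin{equation}\label{e.split}
\|f\|_t^2=\|f^\flat\|_{\mathcal F_t}^2+[f]_t^2 .
\end{equation}

\subsection{Functionals that annihilate polynomials}

Let $\bar X$ be the entrywise conjugate of $X$, and put
$\Theta(z,w)=\exp(zX+w\bar X)$. The real and imaginary parts of $X$ are diagonal
integer matrices. Therefore $\Theta(z,w)$ is a holomorphic function of
$(e^{z+w},e^{i(z-w)})\in(\C^*)^2$, and every holomorphic $f$ on $G$ has a Laurent
expansion
\begin{equation}\label{e.laurent}
f(\Theta(z,w))=\sum_{k\in\Lambda}c_k(f)\,e^{kz+\bar kw}
\end{equation}
which converges locally uniformly. Taking $w=0$ gives
$f^\flat(z)=\sum_kc_k(f)e^{kz}$.

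\begin{lem}\label{l.coef}
There is a constant $C_0$ such that, for all $s>0$, $f\in\HH_s^2$, and
$k\in\Lambda$,
\[
|c_k(f)|\le\|f\|_s\exp\Big(-\frac{s|k|^2}2+C_0|k|+\frac{C_0^2}{2s}\Big).
\]
\end{lem}

\begin{proof}
Let $\Box$ be the square $[0,\pi]+i[0,\pi]$. For any $a\in\C$, equation
\eqref{e.laurent} and the orthogonality of characters give
\[
c_k(f)e^{ka}=\frac1{\pi^2}\int_\Box f\big(e^{aX}\Theta(z,-\bar z)\big)
e^{-2i\operatorname{Im}(kz)}\,dA(z).
\]
Let $C_0=\max_{z\in\Box}d_h(e,\Theta(z,-\bar z))$. As $X$ is a horizontal unit
vector, the argument of $f$ lies within distance $|a|+C_0$ of $e$. Now apply
\eqref{e.point} with $a=s\bar k$.
\end{proof}

\begin{defn}
For $j\ge1$ and $f\in\HH_\pi^2$, let
\[
\beta_j(f)=\ell_j(f^\flat)-\sum_{k=0}^j\Phi_j(k)\,c_k(f).
\]
\end{defn}

\begin{prop}\label{p.beta}
Each $\beta_j$ is a bounded linear functional on $\HH_\pi^2$, and it vanishes on
$\HH_s^2$ for every $s>\pi$.
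\end{prop}

\begin{proof}
Boundedness follows from \eqref{e.split} and Lemmas \ref{l.ell} and \ref{l.coef}.
Let $f\in\HH_s^2$ with $s>\pi$. By Lemma \ref{l.coef},
$\sum_k|c_k(f)|e^{\pi|k|^2/2}<\infty$, so the series
$f^\flat=\sum_kc_k(f)e^{kz}$ converges in $\mathcal F_\pi$. Thus
$\ell_j(f^\flat)=\sum_kc_k(f)\Phi_j(k)$. Since $\Phi_j$ vanishes on
$\Lambda\setminus\{0,\dots,j\}$, we obtain $\beta_j(f)=0$.
\end{proof}

\subsection{Extending exponentials to polynomials}

The next proposition is the main estimate of this section. It extends $e^{kz}$
from the curve $e^{zX}$ to $G$, with a relative error in norm that is a high
negative power of $|k|$.

\begin{prop}\label{p.ext}
For each $k\in\Lambda$ there is a product $f_k$ of at most $1+|k|$ matrix entries
such that $f_k(\Theta(z,w))=e^{kz+\bar kw}$ and
\[
[f_k]_\pi\le C(1+|k|)^{(3-n)/2}\,e^{\pi|k|^2/2},
\]
where $C$ does not depend on $k$.
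\end{prop}

\begin{proof}
Write $x_{\chi,j}(g)=(g_\chi)_{1,j}$, so that
$x_{\chi,1}(\Theta(z,w))=e^{\chi z+\bar\chi w}$. For the finitely many $k$ with
$|k|<4$, take $f_k=x_{k,1}$. From now on let $r=|k|\ge4$.

\emph{Step 1: the polynomial.}
Let $P=\lfloor r/4\rfloor$, so that $4\le r/P<8$. For $0\le p\le P$ let
$\lambda_p$ be a point of $\Lambda$ nearest to $pk/P$, and let
$\chi_p=\lambda_p-\lambda_{p-1}$ for $p\ge1$. Then
\begin{equation}\label{e.steps}
\chi_1+\dots+\chi_P=k,\qquad|\chi_p-k/P|\le\sqrt2 .
\end{equation}
In particular $\chi_p\in S$. Define $f_k=\prod_{p=1}^Px_{\chi_p,1}$. This function
has the required restriction to the image of $\Theta$.

\emph{Step 2: the norm as a matrix exponential.}
Let $m_\chi=\#\{p:\chi_p=\chi\}$. Let $\mathcal N$ be the finite set of arrays
$N=(N_{\chi,j})$ of nonnegative integers with $\sum_jN_{\chi,j}=m_\chi$ for every
$\chi$, and write $x^N=\prod x_{\chi,j}^{N_{\chi,j}}$. Then $f_k=x^{N^0}$, where
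$N^0_{\chi,1}=m_\chi$. Also $x^{N^0}(e)=1$, while $x^N(e)=0$ for $N\ne N^0$.

Let $T_{\chi,j}N$ be obtained from $N$ by moving one unit from position $(\chi,j)$
to position $(\chi,j+1)$. Since $\tilde Vg=gV$,
\[
\tilde Xx^N=\mu(N)x^N,\qquad
\tilde Y_{\chi,j}x^N=\frac{N_{\chi,j}}{\sqrt{2n}}\,x^{T_{\chi,j}N},
\qquad\text{where }\mu(N)=\sum_{\chi,j}N_{\chi,j}\omega_{\chi,j}.
\]
Thus each horizontal vector field sends a monomial to a multiple of a monomial.
Define a matrix $\mathcal A$ on $\mathcal N$, with nonnegative entries, by
\[
(\mathcal Ah)(N)=|\mu(N)|^2h(N)+\frac1{2n}\sum_{\chi,j}N_{\chi,j}^2\,h(T_{\chi,j}N),
\]
where terms with $N_{\chi,j}=0$ are omitted. For $f=f_k$, the inner sum in
\eqref{e.taylor} is then $\mathcal A^l(N^0,N^0)$. Therefore
\begin{equation}\label{e.FK}
\|f_k\|_t^2=e^{t\mathcal A}(N^0,N^0).
\end{equation}

\emph{Step 3: a gap on the diagonal.}
For $N\in\mathcal N$ put
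\[
M=\sum_\chi\sum_{j=2}^nN_{\chi,j},\qquad
W=\sum_\chi\sum_{j=2}^n(n+1-j)N_{\chi,j}.
\]
Then $M\le P\le r/4$ and $M\le W\le(n-1)M$. We have
\[
\mu(N)=k-\sum_\chi\sum_{j=2}^nN_{\chi,j}(\chi-\omega_{\chi,j}).
\]
By \eqref{e.steps}, each difference $\chi-\omega_{\chi,j}$ that occurs here is
within $\sqrt2+1<3$ of $k/P$. Hence $|\mu(N)|\le(1-M/P)r+3M\le r-M$, and so
\begin{equation}\label{e.gap}
|\mu(N)|^2\le r^2-Mr .
\end{equation}

\emph{Step 4: a supersolution.}
Let $h(N)=W!\,(nr)^{-W}$. We claim that
\begin{equation}\label{e.super}
\mathcal Ah\le(r^2+r^{3-n})\,h .
\end{equation}
A move $T_{\chi,j}$ with $2\le j\le n$ lowers $W$ by $1$. There are no such moves
if $M=0$. If $M\ge1$, their total contribution to $\mathcal Ah/h$ is at most
\[
\frac1{2n}\,M^2\,\frac{nr}W\le\frac{Mr}2 .
\]
A move $T_{\chi,1}$ raises $W$ by $n-1$. Since $\sum_\chi N_{\chi,1}^2\le r^2$ and
$W+n-1\le n(M+1)$, these moves contribute at most
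\[
\frac{r^2}{2n}\Big(\frac{W+n-1}{nr}\Big)^{n-1}
\le\frac{r^2}{2n}\Big(\frac{M+1}r\Big)^{n-1}.
\]
If $M=0$, this is at most $r^{3-n}$. If $M\ge1$, then $(M+1)/r\le2M/r\le1$, so it
is at most $Mr/n\le Mr/2$. Adding these bounds to \eqref{e.gap} proves
\eqref{e.super}.

The entries of $\mathcal A$ are nonnegative, $h>0$, and $h(N^0)=1$. So
\eqref{e.FK} and \eqref{e.super} give
\[
\|f_k\|_\pi^2\le(e^{\pi\mathcal A}h)(N^0)\le e^{\pi(r^2+r^{3-n})}.
\]
Finally $f_k^\flat=e^{kz}$, and \eqref{e.split} yields
$[f_k]_\pi^2\le e^{\pi r^2}\big(e^{\pi r^{3-n}}-1\big)\le Cr^{3-n}e^{\pi r^2}$.
\end{proof}

\subsection{Proof of Theorem \ref{t.1}}

For $1\le l\le m$, define
\[
F_l=\sum_{k\in\Lambda}\frac{k^l}{\sigma'(k)}\,f_k .
\]
On a compact subset of $G$ we have $|f_k|\le C^{1+|k|}$. By \eqref{e.sigma}, the
series converges locally uniformly, and so do its derivatives. Thus $F_l$ is
holomorphic, and $c_k(F_l)=k^l/\sigma'(k)$.

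By Lemma \ref{l.null}, $F_l^\flat=0$. By Minkowski's inequality, \eqref{e.sigma},
and Proposition \ref{p.ext},
\[
[F_l]_\pi\le\sum_{k\in\Lambda}|k|^le^{-\pi|k|^2/2}[f_k]_\pi
\le C\sum_{k\in\Lambda}(1+|k|)^{l+(3-n)/2}.
\]
The last sum is finite because $n\ge2m+8$. Hence $F_l\in\HH_\pi^2$ by Theorem
\ref{t.DGSC}.

For $0\le k\le j$ we have $\Phi_j(k)=\sigma'(k)/Q_j'(k)$. Summing the residues of
$\lambda^l/Q_j(\lambda)$ therefore gives
\[
\beta_j(F_l)=-\sum_{k=0}^j\frac{k^l}{Q_j'(k)}=
\begin{cases}0,&l<j,\\-1,&l=j.\end{cases}
\]
The matrix $(\beta_j(F_l))_{j,l=1}^m$ is triangular and invertible, so
$\beta_1,\dots,\beta_m$ are linearly independent on $\HH_\pi^2$. By Proposition
\ref{p.beta} they vanish on the closure of $\bigcup_{s>\pi}\HH_s^2$, and this
closure contains $\PP$. This proves (1), and (2) follows from Lemma \ref{l.jump}.
\qed

\section{The elliptic density theorem}\label{s.elliptic}

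In this section $V_1,\dots,V_d$ is a basis of $\mathfrak g$ and $t>0$ is fixed.

\subsection{Deformation by the Casimir operator}

The group $G$ is unimodular. Fix a Haar measure, and write
$(\phi*\psi)(x)=\int\phi(y)\psi(y^{-1}x)\,dy$. Let $\hat Z$ be the right invariant
vector field determined by $Z\in\mathfrak g$. For smooth, rapidly decreasing
functions,
\[
\tilde Z(\phi*\psi)=\phi*\tilde Z\psi,\qquad\phi*\hat Z\psi=\tilde Z\phi*\psi .
\]
Let $\{E_a\}$ be an orthonormal basis of $\mathfrak k$, and put
\[
\Delta_K=\sum_a\tilde E_a^{\,2},\qquad
\Delta_P=\sum_a\widetilde{iE_a}^{\,2},\qquad\Omega=\Delta_K-\Delta_P .
\]
The operator $\Omega$ is the Casimir operator of the real part of the complex
bilinear extension of the inner product on $\mathfrak k$. It is therefore
bi-invariant. Writing $\{Z_b\}=\{E_a\}\cup\{iE_a\}$, we have
$\Omega=\sum_b\pm\tilde Z_b^2=\sum_b\pm\hat Z_b^2$, and hence
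\begin{equation}\label{e.central}
\Omega(\phi*\psi)=\phi*\Omega\psi=\Omega\phi*\psi=\sum_b\pm\,\tilde Z_b\phi*\hat Z_b\psi .
\end{equation}

\begin{notation}
Choose $s_0\in(0,1]$ so that $L_s=L+s\Omega$ is elliptic for $|s|\le s_0$. This is
the step that requires $L$ to be elliptic. Each $L_s$ is the Laplace--Beltrami
operator of a left invariant Riemannian metric. Let $|x|_s$ be the distance from
$e$ to $x$ in this metric, and let $p_s^\tau$ be the heat kernel of $\frac14L_s$
at time $\tau$. Thus $d\nu_t=p_0^t\,dx$ and $p_s^\tau(x^{-1})=p_s^\tau(x)$. We
write $D=\dim_{\mathbb R}G$ and
\[
|x|=|x|_0,\qquad R=R(x)=1+|x|,\qquad\rho_\tau(x)=1+|x|^2/\tau .
\]
Constants may depend on $G$, $L$, $s_0$, and $t$. They are uniform in
$|s|\le s_0$, in $0<\tau\le t$, and in the space variables.
\end{notation}

These metrics are uniformly equivalent, and their Ricci curvatures are uniformly
bounded. We use two standard estimates. First, the upper bound and the Harnack
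inequality of Li and Yau \cite{LY86} give, for each $\vartheta\in(0,1)$,
\begin{equation}\label{e.gauss}
C_\vartheta^{-1}\tau^{-D/2}e^{-(1+\vartheta)|x|_s^2/\tau}\le p_s^\tau(x)
\le C_\vartheta\tau^{-D/2}e^{-(1-\vartheta)|x|_s^2/\tau}.
\end{equation}
Second, on a complete manifold with $\mathrm{Ric}\ge-\kappa$, where $\kappa\ge0$,
a solution of $\partial_vu=\Delta u$ with $0<u\le A$ satisfies
$v|\nabla\log u|^2\le(1+2\kappa v)\log(A/u)$. This is Hamilton's estimate
\cite{Hamilton93}, proved in the noncompact case by Kotschwar \cite{Kotschwar07}.
Apply it to the heat kernel between the times $\tau/2$ and $\tau$, and use
\eqref{e.gauss} and symmetry under inversion. The result is
\begin{equation}\label{e.grad}
|\tilde Z_bp_s^\tau|+|\hat Z_bp_s^\tau|\le C\tau^{-1/2}\rho_\tau^{1/2}\,p_s^\tau .
\end{equation}

By \eqref{e.gauss} and interior parabolic estimates, the left invariant
derivatives of $p_s^\tau$ of order $l$ are bounded by
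$C_l\tau^{-(D+l)/2}e^{-c|x|^2/\tau}$. By inversion, so are the right invariant
ones. Since volume grows at most exponentially, these bounds justify all
differentiations under the integral sign and integrations by parts below. For the
same reason there is $c_0>0$ such that
\begin{equation}\label{e.fern}
\int e^{2c_0\rho_\tau(y)}p_s^v(y)\,dy\le C\qquad(0<v\le\tau\le t).
\end{equation}

\begin{lem}\label{l.ds}
For every $j\ge0$,
$\ \partial_s\Omega^jp_s^\tau=\frac\tau4\Omega^{j+1}p_s^\tau$.
\end{lem}

\begin{proof}
Duhamel's formula and \eqref{e.central} give
\[
\Omega^jp_{s'}^\tau-\Omega^jp_s^\tau
=\frac{s'-s}4\int_0^\tau\Omega^{j+1}\big(p_{s'}^v*p_s^{\tau-v}\big)\,dv .
\]
Placing $\Omega^{j+1}$ on the factor with the larger time shows that the integrand
is bounded. So for each fixed time the kernel is Lipschitz in $s$ in the uniform
norm. Consequently the integrand tends to $\Omega^{j+1}p_s^\tau$ as $s'\to s$, and
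dominated convergence finishes the proof.
\end{proof}

\subsection{Semiconvexity in the deformation parameter}

We will use twice the following consequence of Markov's inequality. If $U\ge0$ is
a random variable and $B\ge1$, then
\begin{equation}\label{e.moment}
\E e^{c_0U}\le e^B\quad\text{implies}\quad\E U^l\le C_lB^l .
\end{equation}

\begin{lem}\label{l.bridge}
Let $0<v\le\tau/2$, and let $a$ be a random element of $G$ with density
$p_s^v(a)p_s^{\tau-v}(a^{-1}x)/p_s^\tau(x)$. Then for each $l\ge1$,
\[
\E\big[\rho_\tau(a)^l+\rho_\tau(a^{-1}x)^l\big]\le C_l\,\rho_\tau(x)^l .
\]
\end{lem}

\begin{proof}
By \eqref{e.gauss}, the density is at most $e^{C\rho_\tau(x)}p_s^v(a)$. Then
\eqref{e.fern} gives $\E e^{c_0\rho_\tau(a)}\le e^{C\rho_\tau(x)}$. Apply
\eqref{e.moment}, and note that
$\rho_\tau(a^{-1}x)\le2\rho_\tau(a)+2\rho_\tau(x)$.
\end{proof}

\begin{lem}\label{l.second}
We have $|\partial_s^2\log p_s^\tau|\le C\rho_\tau^2$.
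\end{lem}

\begin{proof}
By \eqref{e.central},
\[
\Omega p_s^\tau=\sum_b\pm\,\tilde Z_bp_s^{\tau/2}*\hat Z_bp_s^{\tau/2},\qquad
\Omega^2p_s^\tau=\Omega p_s^{\tau/2}*\Omega p_s^{\tau/2}.
\]
The first identity, \eqref{e.grad}, and Lemma \ref{l.bridge} give
$|\Omega p_s^\tau|\le C\tau^{-1}\rho_\tau p_s^\tau$. The second identity and Lemma
\ref{l.bridge} then give
$|\Omega^2p_s^\tau|\le C\tau^{-2}\rho_\tau^2p_s^\tau$. Now use Lemma \ref{l.ds}.
\end{proof}

At time $t$, Lemma \ref{l.second} gives a bound of order $R^4$, which is too weak
for our purpose. We improve the lower bound to order $R^2$ by cutting the path
into about $R^2$ pieces.

\begin{prop}\label{p.convex}
There is a constant $A$ such that, for all $x\in G$ and $|s|,|s'|\le s_0$,
\[
\log p_{s'}^t(x)\ge\log p_s^t(x)+(s'-s)\,\partial_s\log p_s^t(x)-A(s'-s)^2R^2 .
\]
\end{prop}

\begin{proof}
Let $M$ be the least even integer with $M\ge M_0R^2$, where $M_0\ge1$ is a
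constant chosen below, and put $\tau=t/M$. Let $(y_1,\dots,y_M)$ be the increments
of the bridge from $e$ to $x$. That is, $y_1\cdots y_M=x$, and
$(y_1,\dots,y_{M-1})$ has density $\prod_{j=1}^Mp_s^\tau(y_j)/p_s^t(x)$. By the
semigroup property,
\[
\frac{p_{s'}^t(x)}{p_s^t(x)}=\E\prod_{j=1}^M\frac{p_{s'}^\tau(y_j)}{p_s^\tau(y_j)} .
\]
Jensen's inequality, Taylor's formula, and Lemma \ref{l.second} give
\[
\log\frac{p_{s'}^t(x)}{p_s^t(x)}\ge(s'-s)\sum_{j=1}^M\E\big[\partial_s\log p_s^\tau(y_j)\big]
-C(s'-s)^2\sum_{j=1}^M\E\rho_\tau(y_j)^2 .
\]
By Lemma \ref{l.ds} and \eqref{e.central}, each term of the first sum equals
$\frac\tau4\Omega p_s^t(x)/p_s^t(x)$. That sum is therefore
$\partial_s\log p_s^t(x)$. As $M\le CR^2$, it remains to prove that
$\E\rho_\tau(y_j)^2\le C$.

The sequence $(y_M^{-1},\dots,y_1^{-1})$ consists of the increments of the bridge
to $x^{-1}$, so we may assume that $j\le M/2$. Let $b=y_j\cdots y_M$. Lemma
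\ref{l.bridge}, applied with total time $t$, gives $\E(1+|b|)^4\le CR^4$; for
$j=1$ this is trivial. Given $b$, the density of $y_j$ is proportional to
$e^{\psi(y)}p_s^\tau(y)$, where
\[
\psi(y)=\log p_s^u(y^{-1}b)-\log p_s^u(b),\qquad u=t-j\tau\in[t/2,t].
\]
Integrate the bound \eqref{e.grad} for right invariant derivatives along a
minimizing path from $e$ to $y$. This gives
\[
|\psi(y)|\le C|y|(1+|b|+|y|)\le c_0\rho_\tau(y)+C\tau(1+|b|)^2 .
\]
The last inequality holds once $\tau$ is small enough, and we fix $M_0$
accordingly. Put $B=1+\tau(1+|b|)^2$. By \eqref{e.fern} and Jensen's inequality,
\[
\int e^{c_0\rho_\tau+\psi}p_s^\tau\,dy\le e^{CB},\qquad
\int e^\psi p_s^\tau\,dy\ge\exp\Big(-\int|\psi|\,p_s^\tau\,dy\Big)\ge e^{-CB}.
\]
Thus $\E[e^{c_0\rho_\tau(y_j)}\mid b]\le e^{CB}$, and \eqref{e.moment} yields
\[
\E\rho_\tau(y_j)^2\le C\,\E B^2\le C(1+\tau^2R^4)\le C. \qedhere
\]
\end{proof}

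\subsection{A monotonicity estimate}

Increasing $s$ slows the diffusion in the noncompact directions. The next lemma
expresses this at large distances.

\begin{lem}\label{l.gain}
There is $c>0$ with the following property. For each $\eta\in(0,s_0/2]$ there is a
constant $C_\eta$ such that, for all $s\in[0,s_0/2]$ and $x\in G$,
\[
\log p_{s+\eta}^t(x)\le\log p_s^t(x)-c\eta R^2+C_\eta .
\]
\end{lem}

\begin{proof}
Let $q^v$ be the heat kernel of the elliptic operator
$\frac14(\Delta_K+\Delta_P)$, and let $du$ be normalized Haar measure on $K$.
Write $s'=s+\eta$. We claim that
\begin{equation}\label{e.avg}
\int_Kp_s^t(xu)\,du=\int_K\big(p_{s'}^t*q^{\eta t}\big)(xu)\,du .
\end{equation}
Indeed, Lemma \ref{l.ds} and \eqref{e.central} show that, for $0<v\le\eta$,
\[
\partial_v\big(p_{s+v}^t*q^{vt}\big)
=\frac t4(\Omega+\Delta_K+\Delta_P)\big(p_{s+v}^t*q^{vt}\big)
=\frac t2\Delta_K\big(p_{s+v}^t*q^{vt}\big).
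\]
The right side integrates to zero over each coset $xK$, and $q^{vt}\to\delta_e$ as
$v\downarrow0$. This proves \eqref{e.avg}.

By the estimate \eqref{e.gauss} for $q$, there is a constant $B\ge1$, independent
of $s$ and $\eta$, such that
$q^{\eta t}(y)\ge c_\eta\exp(-B|y|_{s'}^2/(\eta t))$. Let $\theta=\eta/(B+\eta)$.
Choose $y$ on a minimizing geodesic from $e$ to $x$ for the metric with parameter
$s'$, so that
\[
|y|_{s'}=(1-\theta)|x|_{s'},\qquad|y^{-1}x|_{s'}=\theta|x|_{s'} .
\]
Restrict the convolution in \eqref{e.avg} to the unit ball about $y$. Since $K$ is
bounded and $(1-\theta)^2+B\theta^2/\eta=1-\theta$, the right side of
\eqref{e.avg} is at least
\[
\exp\big(-(1+\vartheta)(1-\theta)|x|_{s'}^2/t-C_{\eta,\vartheta}R\big).
\]
The left side is at most $\exp(-(1-\vartheta)|x|_s^2/t+C_\vartheta R)$. Comparing
the two bounds gives
\[
|x|_{s'}^2-|x|_s^2\ge\theta|x|_{s'}^2-C\vartheta R^2-C_{\eta,\vartheta}R ,
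\]
where $C$ is independent of $\eta$ and $\vartheta$. Now $\theta\ge\eta/(B+1)$, so
another application of \eqref{e.gauss} yields
\[
\log p_{s'}^t(x)-\log p_s^t(x)\le-3c\eta R^2+C\vartheta R^2+C_{\eta,\vartheta}R ,
\]
with $c>0$ independent of $\eta$ and $\vartheta$. Choose $\vartheta$ so that
$C\vartheta\le c\eta$, and use $C_{\eta,\vartheta}R\le c\eta R^2+C_\eta$.
\end{proof}

The error $C_\eta$ is not controlled as $\eta\to0$. Semiconvexity allows us to
work with a single fixed $\eta$ and still obtain an infinitesimal statement.

\begin{prop}\label{p.mono}
There are $c_1,C_1>0$ such that, for all $s\in[0,s_0/2]$ and $x\in G$,
\[
p_s^t(x)\le e^{s(C_1-c_1R^2)}\,p_0^t(x).
\]
\end{prop}

\begin{proof}
Fix $\eta\in(0,s_0/2]$ with $A\eta\le c/2$. For $s\in[0,s_0/2]$, Proposition
\ref{p.convex} and Lemma \ref{l.gain} give
\[
\eta\,\partial_s\log p_s^t(x)\le\log p_{s+\eta}^t(x)-\log p_s^t(x)+A\eta^2R^2
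\le-\frac{c\eta}2R^2+C_\eta .
\]
Divide by $\eta$ and integrate in $s$.
\end{proof}

\subsection{Proof of Theorem \ref{t.2}}

For $f$ holomorphic on $G$ and $\gamma\in\hat K$, the Peter--Weyl component is
\[
f_\gamma(x)=\dim\gamma\int_Kf(xu)\,\overline{\operatorname{tr}\gamma(u)}\,du .
\]
This function is holomorphic, and its restriction to $K$ is a combination of
matrix coefficients of $\gamma$. Hence $f_\gamma\in\PP$ and
$\Delta_Kf_\gamma=-c_\gamma f_\gamma$. The series $\sum_\gamma f_\gamma(x)$
converges absolutely to $f(x)$, because $u\mapsto f(xu)$ is smooth on $K$.

The Cauchy--Riemann equations give $\Omega\phi=2\Delta_K\phi$ and
$\Omega(\phi\bar\psi)=(\Omega\phi)\bar\psi+\phi\,\overline{\Omega\psi}$ for
holomorphic $\phi$ and $\psi$. By Lemma \ref{l.ds} and integration by parts,
\[
\frac d{ds}\int f_\gamma\overline{f_{\gamma'}}\,p_s^t\,dx
=-\frac t2(c_\gamma+c_{\gamma'})\int f_\gamma\overline{f_{\gamma'}}\,p_s^t\,dx .
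\]
It follows that, for every finite set $I\subset\hat K$,
\begin{equation}\label{e.iso}
\Big\|\sum_{\gamma\in I}e^{-stc_\gamma/2}f_\gamma\Big\|_t^2
=\int\Big|\sum_{\gamma\in I}f_\gamma\Big|^2p_s^t\,dx .
\end{equation}

Now let $f\in\HH_t^2$ and $0<s\le s_0/2$. Define $w(x)=\min_{u\in K}p_0^t(xu)$. By
\eqref{e.grad}, $e^{-CR}p_0^t\le w\le p_0^t$. So $f\in L^2(w\,dx)$, and
Proposition \ref{p.mono} shows that $p_s^t\le C_sw$. The weight $w$ is right
$K$-invariant, so $K$ acts by a continuous unitary representation on
$L^2(w\,dx)$. Therefore $\sum_\gamma f_\gamma$ converges to $f$ in $L^2(w\,dx)$,
and hence also in $L^2(p_s^t\,dx)$. By \eqref{e.iso}, the series of polynomials
\[
T_sf=\sum_\gamma e^{-stc_\gamma/2}f_\gamma
\]
converges in $\HH_t^2$. Using Proposition \ref{p.mono} once more,
\[
\|T_sf\|_t^2=\int|f|^2p_s^t\,dx\le e^{C_1s}\|f\|_t^2 .
\]
As $s\downarrow0$, $T_sf\to f$ pointwise by dominated convergence, and
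$\limsup\|T_sf\|_t\le\|f\|_t$. Together these imply that $T_sf\to f$ in
$L^2(\nu_t)$. Each $T_sf$ lies in the closure of $\PP$, and so $f$ does too. \qed

\section{Infinite-dimensional groups}\label{s.inf}

\subsection{Path and loop groups}

Let $V_1,\dots,V_d$ be an orthonormal basis for a Hermitian inner product on
$\mathfrak g$. Let $\Gamma(\alpha,\alpha')$ be $\alpha\wedge\alpha'$ for the based
path group and $\alpha\wedge\alpha'-\alpha\alpha'$ for the based loop group. The
heat kernel measure on either group is determined by its finite-dimensional
distributions; see \cite{CD08}. For distinct unpinned points
$\alpha_1,\dots,\alpha_l\in[0,1]$, the law of $(g(\alpha_1),\dots,g(\alpha_l))$ is
the heat kernel measure on $G^l$ of one quarter of
\begin{equation}\label{e.cyl}
\sum_{a,b=1}^l\Gamma(\alpha_a,\alpha_b)\sum_{j=1}^d
\Big(\tilde V_j^{(a)}\tilde V_j^{(b)}+\widetilde{iV_j}^{(a)}\widetilde{iV_j}^{(b)}\Big),
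\end{equation}
where the superscript indicates the factor. A \emph{holomorphic cylinder function}
has the form $F(g(\alpha_1),\dots,g(\alpha_l))$ with $F$ holomorphic on $G^l$. It
is a \emph{cylinder polynomial} if $F$ is a polynomial.

\begin{proof}[Proof of Corollary \ref{c.3}(1)]
The matrix $(\Gamma(\alpha_a,\alpha_b))$ is positive definite, so it equals
$UU^T$ for a real invertible matrix $U$. Then \eqref{e.cyl} is the operator
\eqref{e.L} for the basis $(U_{1b}V_j,\dots,U_{lb}V_j)$, $1\le b\le l$,
$1\le j\le d$, of $\mathfrak g^l$. The group $G^l$ is reductive, so Theorem
\ref{t.2} applies to $F$.
\end{proof}

\subsection{Products}

Let $G$ be the group of Theorem \ref{t.1}. Let $G'$ be a Heisenberg-like group as
in \cite{GM13}, with heat kernel measure $\nu_t'$ and space of cylinder
polynomials $\PP'$. The heat kernel measure on $G\times G'$ is
$\nu_t\otimes\nu_t'$, and the cylinder polynomials are the elements of
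$\PP\otimes\PP'$.

\begin{proof}[Proof of Corollary \ref{c.3}(2)]
The function $F_1\otimes1$ is a holomorphic cylinder function in
$L^2(\nu_\pi\otimes\nu_\pi')$. Integration over $G'$ is a contraction into
$L^2(\nu_\pi)$. It maps $\PP\otimes\PP'$ into $\PP$, and it maps $F_1\otimes1$ to
$F_1$. Since $\beta_1(F_1)=-1$, the function $F_1$ is not in the closure of $\PP$.
Hence $F_1\otimes1$ is not in the closure of $\PP\otimes\PP'$.
\end{proof}

\begin{remark}\label{r.times}
Multiplying all the $V_j$ by $\sqrt{\pi/t_0}$ moves the exceptional time from
$\pi$ to $t_0$. The preceding argument shows that failure of density passes from a
factor to a product. Thus, for any finite set of times, there is a subelliptic
heat kernel on a simply connected complex semisimple group for which polynomials
fail to be dense at each of those times.
\end{remark}

\end{document}
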